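# Convergence of Hamiltonian Truncation in $d=2+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Hamiltonian Truncation converges for $\phi^4$ theory in $d=2+1$ on a torus, at any value of the coupling. The truncated matrix is Hermitian and contains three counter-terms, of order at most $g^3$, each evaluated at the unused energy $E_T-H_0$. The basis consists of the Fock states with energy below $E_T$ and particle number below a bound, which can be as small as a power of $\log E_T$. Every energy level approaches that of the locally renormalised theory with an error that decays as a power of $E_T$. No higher-order counter-terms are needed and no finite mismatch remains. We also compute exactly the volume-dependent mass shift that appears if the mass counter-term is made state independent.

## 1 Introduction

Hamiltonian Truncation (HT) turns a quantum field theory into a problem of linear algebra. One splits $H=H_0+V$, keeps the eigenstates of the solvable part $H_0$ with energy below a cutoff $E_T$, and diagonalises the resulting matrix. No small coupling is required, and the method has a long record of success in $d=1+1$ [2,3]. It solves the theory only if the eigenvalues approach the right values as $E_T\to\infty$. When $V$ is UV divergent this is far from evident.

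The basic example is $\phi^4$ in $d=2+1$, studied with an $E_T$ cutoff by Elias Miró and Hardy [1]. All the particles in a state draw on the same energy budget. As a result disconnected vacuum bubbles fail to cancel, and new linear divergences appear from $O(g^4)$ onwards. Ref. [1] removed them with two corrections, called Patch I and Patch II, and tested the outcome numerically against a weak/strong duality. Three difficulties remained. The patches depend on the level being computed, and the second is an infinite series in $g$. Finite cutoff artefacts survive, so the limit is not matched to a local theory. Finally, the argument for finiteness is perturbative and was not completed to all orders.

Several later works have addressed this problem. State-dependent counter-terms were used on the light cone in [4]. Refs. [5,6,7] derived such terms systematically from an effective Hamiltonian, with checks in perturbation theory and in numerical examples. Ref. [8] corrects the missing bubbles using vacuum energies computed at lower cutoffs. Ref. [9] instead ties a separate UV cutoff to $E_T$, and obtains accurate 3d Ising data. To our knowledge, convergence at finite coupling has not been proved for any of these schemes. The continuum theory itself has been constructed rigorously [10,11,12,13], but with regulators that do not restrict the total energy.

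In this paper we give a truncated Hamiltonian in closed form and prove that its spectrum converges, for every coupling, to that of the theory with a local regulator. This removes the three difficulties above. The price is an additional, slowly growing bound on the number of particles, which also makes the basis asymptotically much smaller.

Evaluating counter-terms at the energy left unused by a state is not a new idea. It is present in various forms in [1,4–8], and a related diagonal correction is used in quantum chemistry [14]. Our main observation is that, with the right choice, it turns the truncated Hamiltonian into a sum of squares plus a small remainder. Sums of squares have been used to organise perturbation theory in [15]. We combine this structure with Glimm's dressing transformation [10] and with the variational method of Barashkov and Gubinelli [12].

In section 2 we define the Hamiltonian and state the result. In section 3 we complete the square, first for a toy model and then for $\phi^4$. In section 4 we use this to compare different regulators. In section 5 we remove the cutoffs and derive two consequences. We conclude in section 6. The longer estimates are in the appendices.

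## 2 Hamiltonian Truncation

### 2.1 Definitions

Space is a square torus of side $L$, and we set the free mass to $m=1$. With $k\in(2\pi/L)\mathbb Z^2$ and $\omega_k=\sqrt{1+k^2}$,

$$H_0=\sum_k\omega_ka_k^\dagger a_k,\qquad N=\sum_ka_k^\dagger a_k,\qquad V_n=\frac1{n!}\int d^2x:\!\phi^n\!:.\tag{2.1}$$

We abbreviate $\omega_a=\omega_{k_a}$ and $e_n=\omega_1+\dots+\omega_n$. The quartic interaction is

$$gV_4=\frac1{24}\sum_{k_1,\dots,k_4}v:\!\prod_{a=1}^4(a^\dagger_{k_a}+a_{-k_a})\!:,\qquad v=\frac g{L^2}\,\frac{\delta_{k_1+\dots+k_4,0}}{\sqrt{16\,\omega_1\omega_2\omega_3\omega_4}}.\tag{2.2}$$

We consider two regulators. The *energy cutoff* retains the Fock states $|i\rangle$ with $E_i\le E_T$. The *momentum cutoff* retains those in which every quantum has $\omega\le\Lambda$. Let $P$ project on the retained states. Let $\theta_i(k_1,\dots,k_n)$ be $1$ if the state $i$ is still retained after adding the quanta $k_1,\dots,k_n$, and $0$ otherwise. The counter-terms are diagonal operators, with entries

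$$\begin{aligned}c_0&=-\frac1{24}\sum_{k_1,\dots,k_4}\frac{\theta_i\,v^2}{e_4},&c_2&=-\frac{g^2}{3L^4}\sum_{k_1+k_2+k_3=0}\frac{\theta_i}{8\omega_1\omega_2\omega_3\,e_3},\\ d_0&=\frac g{8L^2}\sum_{k_3,k_4}I(k_3,k_4)^2,&I(k_3,k_4)&=\sum_{k_1,k_2}\frac{\theta_i\,v}{e_4\sqrt{4\omega_1\omega_2}}.\end{aligned}\tag{2.3}$$

In $c_2$ the factor $\theta_i$ has three arguments, and elsewhere it has four. These are the two primitive vacuum diagrams and the sunset diagram. The Hamiltonian is

$$H=P\Big[H_0+g_2V_2+gV_4-c_0-d_0-\tfrac12\{c_2,V_2\}\Big]P.\tag{2.4}$$

For the momentum cutoff the counter-terms are numbers, and (2.4) is the usual locally renormalised theory. For the energy cutoff they are functions of the single variable $x=E_T-H_0$. At large $x$,

$$c_0\sim-\lambda x,\qquad c_2\sim-\frac{g^2}{96\pi^2}\log x,\qquad\lambda\equiv\frac{g^2L^2}{6144\pi^3},\tag{2.5}$$

and $d_0$ grows logarithmically.

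### 2.2 The result

Let $\mathcal E_j^{\rm mom}(\Lambda)$, $j=0,1,\dots$, be the eigenvalues with the momentum cutoff, in increasing order and counted with multiplicity. Let $\mathcal E_j^{\rm mom}(\Lambda,M)$ and $\mathcal E_j^{\rm HT}(E_T,M)$ be the eigenvalues of (2.4), for the two regulators, after restricting the basis further to $N\le M$.

**Theorem.** *Fix $L>0$, $g>0$ and $g_2\in\mathbb R$. There are constants $A,\beta,\delta>0$ and real numbers $\mathcal E_0\le\mathcal E_1\le\dots\to\infty$ such that, for every $j$,*

$$\mathcal E_j^{\rm mom}(\Lambda)=\mathcal E_j+O(\Lambda^{-\delta}),\qquad\mathcal E_j^{\rm HT}(E_T,M)=\mathcal E_j+O(E_T^{-\delta}),\tag{2.6}$$

*uniformly for $(\log E_T)^A\le M\le E_T^\beta$.*

The statement includes the vacuum energy, and it excludes spurious levels. It also holds in each sector of field parity, momentum and torus symmetry, because the maps used in the proof preserve these sectors.

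With the smallest allowed $M$ the matrix has dimension at most $\exp[O(\log^{A+1}E_T)]$, while the full basis below $E_T$ has dimension $\exp[\Theta(E_T^{2/3})]$. Thus a quasi-polynomial basis in the inverse error suffices to compute any given level.

### 2.3 Power counting

From now on $\Lambda$ stands for either cutoff [$\Lambda=E_T$ for the energy cutoff], and all momenta are restricted to $\omega\le\Lambda$. The letters $C,c$ denote positive constants depending only on $g,g_2,L$, and $\lesssim$ is an inequality up to such a constant. We put

$$n_*=\lceil\log^2\Lambda\rceil,\qquad\bar M=M+5n_*.$$

In sections 3 and 4 all vectors have $N\le\bar M$, and operator norms are taken on that space. We write $O\prec x$ if $\|O\|\lesssim\bar M^Cx$. This notation also hides powers of $\log\Lambda$. We use three elementary rules.

**(a)** A Wick monomial is $\prec\|t\|$, where its kernel $t$ is viewed as a matrix from annihilated to created momenta. A free index $k$, summed in squares, counts as one more leg.

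**(b)** The matrix elements of $a$ and $a^\dagger$ are non-negative. For a non-negative kernel, inserting factors of modulus at most one, such as $\theta_i$, cannot increase the norm.

**(c)** If a kernel consists of two vertices joined by lines, its norm is at most the product of their norms. The joining lines count as outgoing for one vertex and incoming for the other, in either order. A factor $\omega^{1/2}$ may be moved along a line.

The vertices we need are $s=v/e_4$ and $\tilde s=v/\sqrt{e_4}$. Let $r|r'$ denote a split of the four legs into two groups. When the vertices are restricted to $e_4\ge X$, their norms are bounded, in the sense of $\prec$, by

$$\begin{array}{c|cccc}&0|4&0|4\text{ with }\omega^{-1/2}&1|3\text{ with }\omega^{1/2}&2|2\\\hline s&1&X^{-1/2}&X^{-1/2}&X^{-1}\\\tilde s&\Lambda^{1/2}&1&1&X^{-1/2}\end{array}\tag{2.7}$$

The weight $\omega^{\pm1/2}$ multiplies one leg, which in the third column is the single leg. Since $\omega\ge1$, that column also holds without the weight. Note that $\sqrt{\omega_a}\,s\le\tilde s$. Momentum conservation gives $\omega_4\le e_3$, so the same bounds hold with $e_3$ in the denominators.

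We also need a bound on energy shells. For $n=3,4$, $y\ge1$ and any $q$,

$$\sum_{k_1+\dots+k_n=q}\frac{\mathbb 1(x<e_n\le x+y)}{\omega_1\cdots\omega_n}\lesssim y\,(x+y)^{n-3}.\tag{2.8}$$

Both (2.7) and (2.8) are derived in appendix A.

## 3 Completing the square

### 3.1 A test with independent bubbles

Suppose that each four-particle state created from the vacuum were an independent oscillator $b_n$, with energy $E_n$ and coupling $w_n$. Let $P_n$ project on the states that have room for one more such quantum. On the truncated space,

$$\sum_n\Big[E_nb_n^\dagger b_n+w_n(b_n+b_n^\dagger)+\frac{w_n^2}{E_n}P_n\Big]=\sum_nE_n\Big(b_n+\frac{w_n}{E_n}\Big)^\dagger P_n\Big(b_n+\frac{w_n}{E_n}\Big).\tag{3.1}$$

The last term on the left is $-c_0(E_T-H_0)$. The right side is non-negative and annihilates $P\exp(-\sum_nw_nb_n^\dagger/E_n)|0\rangle$. The vacuum energy is therefore exactly zero, for every $E_T$ and every coupling.

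A single second-order term has cancelled all the towers of bubbles. It differs from Patch I of [1] in its energy denominator, which contains only the energy of the bubble.

### 3.2 The general case

Setting $k_1=k$ and summing over $k_2,k_3,k_4$, define

$$B_k=\frac16\sum\frac v{e_4}a^\dagger_{k_2}a^\dagger_{k_3}a^\dagger_{k_4},\qquad C_k=\frac12\sum\frac v{e_3}a^\dagger_{k_2}a^\dagger_{k_3}a_{-k_4},\tag{3.2}$$

together with $G_k=B_k+C_k$ and $D_k=a_k+G_k$. Let $P_k$ project on the states with $\theta_i(k)=1$. For retained $\chi$ we have $P_ka_k\chi=a_k\chi$. Using $\omega_4\le e_3$, we also have $P_kD_kP=P_kD_k$.

By symmetry of $v$, the operator $\sum_k\omega_ka_k^\dagger G_k$ is the part of $gV_4$ with three or four creation operators. Let $V^{(2)}$ be the part with exactly two. On the retained states we obtain the exact identity

$$H=\mathcal D+R,\qquad\mathcal D=\sum_k\omega_kD_k^\dagger P_kD_k\ge0,\tag{3.3}$$

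$$R=V^{(2)}-d_0+g_2V_2-\tfrac12\{c_2,V_2\}-\Big[\sum_k\omega_kG_k^\dagger P_kG_k+c_0\Big].\tag{3.4}$$

The fully contracted part of $\sum_k\omega_kB_k^\dagger P_kB_k$ is $\frac16\sum\omega_1\theta_iv^2/e_4^2=-c_0$. The linear divergence thus cancels from $R$, state by state.

### 3.3 The remainder

The remainder is small in norm, and on states of low energy it does not depend on the regulator. To say this precisely, fix a small $\alpha>0$ and a scale $K$ with

$$\Lambda^{1-2\alpha}\le K\le\Lambda^{1-\alpha},\qquad\ell\equiv\Lambda/K,\qquad\Delta\equiv\bar MK.\tag{3.5}$$

We assume $M\le\Lambda^\beta$ with $\beta\ll\alpha$, so that $\Delta\ll\Lambda$. For the energy cutoff, let $Q$ project on the boundary layer $E_T-\Delta<H_0\le E_T$. For a momentum cutoff put $Q=0$. We write $O[\chi]=\langle\chi|O|\chi\rangle$.

**Lemma.** *We have $R\prec1$. There is an operator $R_0\prec1$, built from modes with $\omega\lesssim K^{1/2}$, such that for every retained $\chi$*

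$$\big|R[\chi]-R_0[\chi]\big|\prec K^{-1/8}\big(\mathcal D[\chi]+\|\chi\|^2\big)+\|Q\chi\|\,\|\chi\|.\tag{3.6}$$

*The same $R_0$ serves for both regulators at scale $\Lambda$ and for the momentum cutoff $K$.*

The proof is in appendix B. It is there that $c_2$ and $d_0$ do their work.

## 4 Comparing regulators

We now compare either regulator at scale $\Lambda$ with the momentum cutoff $K$. A superscript $K$ marks objects of the latter theory. We write $\varepsilon$ for any number or operator bounded by $C\bar M^C(\ell^{-c}+\ell^CK^{-c})$. Choosing first $\alpha$ and then $\beta$ small enough gives $\varepsilon=O(\Lambda^{-\delta})$ for some $\delta>0$.

**Proposition 1.** *For ${\rm reg}={\rm mom}$ or ${\rm HT}$,*

$$\mathcal E_j^{\rm reg}(\Lambda,\bar M)\le\mathcal E_j^{\rm mom}(K,M)+\varepsilon\big(1+|\mathcal E_j^{\rm mom}(K,M)|\big).\tag{4.1}$$

*If $\mathcal E_j^{\rm reg}(\Lambda,M)$ is below a fixed constant, then also*

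$$\mathcal E_j^{\rm mom}(K,M)\le\mathcal E_j^{\rm reg}(\Lambda,M)+\varepsilon,\tag{4.2}$$

*where $\varepsilon$ depends on $j$ only through that constant.*

### 4.1 The dressing

Call a quantum *soft* if $\omega\le K$ and *hard* otherwise. A vector is soft if it has no hard quanta. Let

$$S=\frac1{24}{\sum}'s\,a^\dagger_{k_1}a^\dagger_{k_2}a^\dagger_{k_3}a^\dagger_{k_4},\qquad\sigma=\frac1{24}{\sum}'s^2,$$

where the prime requires at least one hard leg. From (2.7) and (2.8),

$$[S^\dagger,S]-\sigma\prec K^{-1},\qquad\sigma\lesssim\log\ell.\tag{4.3}$$

Indeed, each partial contraction joins two vertices that are split as $1|3$ or $2|2$, and each of these is $\prec K^{-1/2}$.

The operator $S^\dagger$ removes at least one hard quantum, and $\|S\xi\|^2=\|S^\dagger\xi\|^2+[S^\dagger,S][\xi]$. Induction on $h$ then gives

$$\|S\xi\|^2\le(\sigma+1)(h+1)\|\xi\|^2\quad\text{if $\xi$ has at most $h$ hard quanta.}\tag{4.4}$$

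For bounded $h$ this implies $\|S^n\xi\|/n!\lesssim[C(\sigma+1)]^{n/2}\|\xi\|/\sqrt{n!}$.

Let $Z$ be the Taylor polynomial of $e^{-S}$ of degree $n_*$. On such $\xi$, the terms of degree $n_*-O(1)$ are smaller than any power of $1/\Lambda$. Hence $Z$ obeys the algebraic identities of $e^{-S}$ up to errors of that size, which we omit. For a Wick polynomial $O$ of bounded degree, the expansion $OZ=Z(O-[O,S]+\dots)$ terminates, and $S\prec1$. Therefore, for $\xi$ with a bounded number of hard quanta,

$$\|Z\xi\|\lesssim\ell^C\|\xi\|,\qquad\|[O,Z]\xi\|\prec\ell^C\,\|[O,S]\|\,\|\xi\|.\tag{4.5}$$

The same bounds hold for $e^{tS}$ with $|t|\le1$, truncated in the same way.

Next we compute overlaps. Define the measure $\mu=\frac1{24}\sum's^2\delta_{e_4}$ on bubble energies, and let $\nu=\sum_n\mu^{*n}/n!$. For soft unit vectors $\varphi,\varphi'$ and any function with $|f|\le1$,

$$\langle Z\varphi'|f(H_0)|Z\varphi\rangle-\int\nu(dx)\,\langle\varphi'|f(H_0+x)|\varphi\rangle\prec\ell^C/K.\tag{4.6}$$

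To see this, apply Wick's theorem. The contractions in which every $S^\dagger$ is fully paired with one $S$ give the integral. The others are bounded by their value for $f=1$ and $Z\to e^S$, with the Fock coefficients of $\varphi,\varphi'$ replaced by their absolute values. That value is $F(1)-e^\sigma F(0)$, where $F(t)=\langle e^{tS}\varphi'|e^S\varphi\rangle$. Commuting $S^\dagger$ through $e^S$ and using (4.3) and (4.5) gives $F'-\sigma F\prec\ell^C/K$. This proves (4.6).

Put $\mathcal N=\nu([0,E_T])$ for the energy cutoff and $\mathcal N=e^\sigma$ for the momentum cutoff. In both cases $\mathcal N\ge1$. By (2.8), the measure $x\mu$ gives mass $O(y)$ to any interval of length $y\ge1$. Singling out one bubble, we get

$$x\nu=\nu*(x\mu),\qquad\text{and so}\qquad\nu\big((E_T-y,E_T]\big)\lesssim\mathcal N\,y/E_T\tag{4.7}$$

for $1\le y\le E_T/2$. The boundary layer is therefore rarely occupied.

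Let $P'$ project on the states whose *hard* quanta carry energy at most $E_T-\Delta$ [$P'=1$ for the momentum cutoff]. Soft quanta carry at most $\Delta$ in total. So $P-Q\le P'\le P$, and $P'\le P_k$ for soft $k$ on states with $N<\bar M$. Moreover $P'$ commutes with all soft operators. We define $T=\mathcal N^{-1/2}P'Z$, acting on soft vectors. Equations (4.6) and (4.7) give

$$T^\dagger T=1+\varepsilon,\qquad\mathcal N^{-1/2}PZ=T+\varepsilon,\qquad QT=\varepsilon,\qquad R_0T=TR_0+\varepsilon.\tag{4.8}$$

For the last relation, only terms of $S$ with a leg $\omega\lesssim K^{1/2}$ fail to commute with $R_0$. These are $\prec K^{-1/4}$ by the second column of (2.7).

Let $\chi$ be retained and $\varphi$ soft, and put $\Gamma=\|\chi\|^2+\|\varphi\|^2+\mathcal D[\chi]+\mathcal D^K[\varphi]$. Applying the Lemma to both theories and using (4.8),

$$\|\chi-T\varphi\|\le\varepsilon\,\Gamma^{1/2}\ \Longrightarrow\ \big|\|\chi\|^2-\|\varphi\|^2\big|+\big|R[\chi]-R^K[\varphi]\big|\le\varepsilon\,\Gamma.\tag{4.9}$$

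It remains to compare $\mathcal D$ with $\mathcal D^K$.

### 4.2 Upper bound

Split $C_k=C_k^K+C_k'+C_k''$. In $C^K_k$ all four legs are soft. In $C_k'$ the annihilated quantum is soft and one of the other three legs is hard. In $C_k''$ the annihilated quantum is hard. Let

$$W=\frac16\sum\frac v{e_3}a^\dagger_{k_1}a^\dagger_{k_2}a^\dagger_{k_3}a_{-k_4},$$

with the same restrictions as in $C'$. Then $[a_k,W]=C_k'$ and $W\prec K^{-1/2}$.

For soft $\varphi$ with $N\le M$ we take the trial state $\chi=\mathcal N^{-1/2}PZ(1-W)\varphi$. It has $N\le\bar M$, and $\chi=(T+\varepsilon)\varphi$. Since $[a_k,S]=B_k-B_k^K$,

$$D_kZ(1-W)\varphi=Z(1-W)D_k^K\varphi+Zr_k\varphi,\tag{4.10}$$

$$r_k=[W,B_k^K]+[W,C_k^K]-C_k'W+\big(C_k''-[C_k,S]\big)(1-W).$$

For hard $k$ we have $D_k^K\varphi=0$.

Weight the index $k$ by $\sqrt{\omega_k}$. By (2.7), $C_k\prec1$ and $C_k''\prec K^{-1/2}$. The commutators $[W,B_k^K]$ and $[C_k,S]$ join a $0|4$ vertex to a $1|3$ vertex by one line. Moving $\omega^{1/2}$ along that line, the second and third columns of (2.7) bound both by $K^{-1/2}$. Hence $\sum_k\omega_k\|r_k\varphi\|^2\prec K^{-1}\|\varphi\|^2$.

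Using $P_kD_kP=P_kD_k$ and $P_k\le P$, together with (4.5) and (4.8), we find

$$\mathcal D[\chi]^{1/2}\le(1+\varepsilon)\,\mathcal D^K[\varphi]^{1/2}+\varepsilon\|\varphi\|.\tag{4.11}$$

With (4.9) this gives $H[\chi]\le H^K[\varphi]+\varepsilon(\mathcal D^K[\varphi]+\|\varphi\|^2)$. Now let $\varphi$ range over the span of the lowest $j+1$ eigenvectors of $H^K$ restricted to $N\le M$. Since $\mathcal D^K=H^K-R^K$ and $R^K\prec1$, the min-max principle gives (4.1).

### 4.3 Lower bound

Let $\chi$ be retained, with $N\le M$, and put $\Gamma_\chi=\mathcal D[\chi]+\|\chi\|^2$. We first show that $\chi$ is essentially determined by its soft component $\chi_s$.

Let $N_h$ count the hard quanta, and let $S'=[N_h,S]=\sum_{k\,\rm hard}a_k^\dagger B_k$. Then

$$P(N_h+S')\chi=\sum_{k\,\rm hard}a_k^\dagger P_k(D_k-C_k)\chi\equiv\zeta,\qquad\|\zeta\|^2\prec\Gamma_\chi/K,$$

because $\omega_k>K$ in this sum. The vector $PZ\chi_s$ solves the homogeneous equation. The difference $\chi-PZ\chi_s$ has no soft component, and $S'$ raises $N_h$. So we can solve by iteration, within $N\le\bar M$:

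$$\chi-PZ\chi_s=\sum_{n\ge0}\big(-N_h^{-1}PS'\big)^nN_h^{-1}\zeta.$$

The $n$th factor to be applied acts on states with $N_h\ge n$. By (4.4) its norm is at most $C\sqrt{(\sigma+1)/n}$, so the series is bounded by $C\ell^C\|\zeta\|$. By (4.8), $\chi$ is then within $\varepsilon\Gamma_\chi^{1/2}$ of $T\mathcal N^{1/2}\chi_s$. Setting $\varphi=T^\dagger\chi$, which is soft and has $N\le M$, we conclude that

$$\|\chi-T\varphi\|\le\varepsilon\,\Gamma_\chi^{1/2}.\tag{4.12}$$

To bound $\mathcal D^K[\varphi]$ we compare $D_k^KT^\dagger\chi$ with $T^\dagger P_kD_k\chi=T^\dagger D_k\chi$, for soft $k$. Since $a_k^\dagger$ commutes with $P'$ and $Z$, the adjoint of the difference is

$$D_k^\dagger T-TD_k^{K\dagger}=\mathcal N^{-1/2}\Big(P'[G_k^{K\dagger},Z]+(G_k-G_k^K)^\dagger P'Z\Big).$$

Again weight $k$ by $\sqrt{\omega_k}$, now as an incoming leg. The term containing $C_k''$ is $\prec\ell^CK^{-1/2}$. In the rest of the second term, rule (b) lets us drop $P'$ and replace $Z$ by $e^S$. That part of $(G_k-G_k^K)^\dagger$ contains a hard annihilation operator and kills soft vectors, so it too acts through a commutator with $e^S$.

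By (4.5) everything is thus controlled by $\sqrt{\omega_k}\,[G_k^\dagger,S]$. In each contraction, both $\tilde s$ and $s$ are split as $1|3$ or $2|2$. The first is $\prec1$ and the second is $\prec K^{-1/2}$. Discarding the non-negative terms of $\mathcal D$ with hard $k$, we obtain

$$\mathcal D^K[\varphi]^{1/2}\le(1+\varepsilon)\,\mathcal D[\chi]^{1/2}+\varepsilon\|\chi\|.\tag{4.13}$$

By (4.9), $H^K[\varphi]\le H[\chi]+\varepsilon\Gamma_\chi$, and $\|\varphi\|^2$ differs from $\|\chi\|^2$ by at most $\varepsilon\Gamma_\chi$. On the span of the lowest $j+1$ eigenvectors, (3.3) gives $\Gamma_\chi\prec\|\chi\|^2$. The min-max principle now gives (4.2).

## 5 Removing the cutoffs

### 5.1 Particle number

So far the sign of $g$ has played no role. Stability enters through the following bound, proved in appendix C.

**Proposition 2.** *Let $H_\Lambda$ be (2.4) with the momentum cutoff and $g>0$. For $\Lambda\ge2$ and all $M\ge0$,*

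$$\operatorname{Tr}\big[\mathbb 1(N\ge M)\,e^{-H_\Lambda}\big]\le\exp\big(C\log^C\!\Lambda-cM^{1/6}\big).\tag{5.1}$$

Suppose that $\mathcal E_j^{\rm mom}(\Lambda)$ is below a fixed constant, and take $M=\lfloor\log^A\Lambda\rfloor$ with $A$ large. By (5.1), any unit vector in the span of the lowest $j+1$ eigenvectors has a component with $N>M$ that is smaller than every power of $1/\Lambda$.

The case $M=0$ of (5.1) bounds the spectrum from below by $-C\log^C\Lambda$. The part of $H_\Lambda$ that connects $N\le M$ with $N>M$ is $\prec\Lambda$. We may therefore use the projections of these vectors on $N\le M$ as trial states. The min-max principle gives, for this $M$ and hence for all larger ones,

$$\mathcal E_j^{\rm mom}(\Lambda)\le\mathcal E_j^{\rm mom}(\Lambda,M)\le\mathcal E_j^{\rm mom}(\Lambda)+\Lambda^{-1}.\tag{5.2}$$

### 5.2 Proof of the theorem

First we show that $\mathcal E_j^{\rm mom}(\Lambda)$ is bounded above uniformly in $\Lambda$. Lower the cutoff by repeated steps $\Lambda\to\Lambda^{1-\alpha}$, until it lies in a fixed bounded range. Start there with a fixed $M$ that leaves at least $j+1$ states, and apply (4.1) on the way back up. The increments of $M$ add up to $O(\log^2\Lambda)$ and the errors $\varepsilon$ are summable. This gives the uniform bound, so (5.2) applies.

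Now take either regulator, increase $A$ slightly, and let $\log^A\Lambda\le M\le\Lambda^\beta$. Equations (4.1) and (5.2) give $\mathcal E_j^{\rm reg}(\Lambda,M)\le\mathcal E_j^{\rm mom}(K)+\varepsilon$. This supplies the hypothesis of (4.2), which gives the opposite inequality. Hence

$$\mathcal E_j^{\rm reg}(\Lambda,M)=\mathcal E_j^{\rm mom}(K)+O(\Lambda^{-\delta})\tag{5.3}$$

for every $K$ allowed by (3.5).

For the momentum cutoff, (5.2) lets us drop $M$. Any two cutoffs in $[\Lambda,2\Lambda]$ share an allowed $K$, so their eigenvalues differ by $O(\Lambda^{-\delta})$. Summing over dyadic intervals proves the first relation in (2.6). Inserting it in (5.3) proves the second, after decreasing $\delta$.

Finally, suppose that all the $\mathcal E_j$ were below one constant. The errors in (4.2) and (5.2) would then be independent of $j$. Iterating these inequalities down to a fixed large cutoff, we would find infinitely many bounded eigenvalues there, contradicting (5.1). So $\mathcal E_j\to\infty$. ∎

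### 5.3 Two cutoffs

Ref. [1] suggested another scheme: impose a momentum cutoff $\Lambda$ with local counter-terms, and then truncate in energy. It was expected to require two successive extrapolations. In fact one is enough.

If $E_T\ge\Lambda\log^A\Lambda$, the truncated space contains every state with $N\le\log^A\Lambda$. By (5.2) and the min-max principle, the eigenvalues are then $\mathcal E_j+O(\Lambda^{-\delta})$. In particular $\Lambda=E_T^\gamma$ works for every $0<\gamma<1$. This is a statement at fixed $g$; it does not cover the critical double-scaling limit of [9].

### 5.4 Finite mismatch

The sunset diagram diverges only logarithmically, so one might keep the constant counter-term $c_2(E_T)$, as in [1]. Suppose that we make this one change in (2.4). We claim that the eigenvalues still converge, but to those of the theory with

$$g_2\ \longrightarrow\ g_2+\frac{g^2}{96\pi^2}\big[\psi(1+\lambda)+\gamma_E\big].\tag{5.4}$$

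Here $\psi$ is the digamma function, $\gamma_E$ is Euler's constant and $\lambda$ is given in (2.5).

The change adds $\frac12\{f(H_0),V_2\}$ to $R$, where $f(E)=c_2(E_T-E)-c_2(E_T)\prec1$. As in appendix B, the modes of $V_2$ above $K^{1/2}$ can be dropped. The remaining modes commute with $T$ up to $\varepsilon$. By (4.6), $f(H_0)$ is then replaced in (4.9) by the number

$$\kappa=\mathcal N^{-1}\int_{[0,E_T]}\nu(dx)\,f(x).$$

The soft energy in (4.6) changes this average only by $\varepsilon$, by (2.8) and (4.7). So Proposition 1 holds with $g_2+\kappa$ in the theory at scale $K$. All our estimates are uniform for bounded $g_2$, and the $\mathcal E_j$ are therefore continuous in $g_2$. It remains to find the limit of $\kappa$.

Rescale energies by $E_T$. The sums defining $\mu$ and $c_2$ become Riemann sums for the phase-space integrals of appendix A. They give $x\mu\to\lambda\,dx$ and $f\to-\frac{g^2}{96\pi^2}\log(1-x)$. By the first relation in (4.7), any weak limit $\hat\nu$ of $\nu/\mathcal N$ on $[0,1]$ obeys

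$$x\,\hat\nu(dx)=\lambda\,\hat\nu([0,x])\,dx,\qquad\text{so that}\qquad\hat\nu([0,x])=x^\lambda.$$

Equations (2.8) and (4.7) make the logarithm uniformly integrable at $x=1$. Then (5.4) follows from

$$-\int_0^1\lambda x^{\lambda-1}\log(1-x)\,dx=\psi(1+\lambda)+\gamma_E.$$

The shift begins at order $g^4L^2$, the order of the finite sunset terms noticed in appendix F of [1]. At large volume it grows as $g^2\log(gL)$. A constant $c_2(E_T)$ therefore makes the mass parameter depend on the size of the box.

## 6 Summary and outlook

We have shown that a Hermitian matrix with three explicit counter-terms reproduces the finite-volume spectrum of $\phi^4_3$ at any coupling, with power-law convergence. One matrix gives all the levels. The vacuum counter-term completes a square, which accounts for every tower of bubbles at once. The state dependence of the two logarithmic counter-terms removes the finite mismatch with a local regulator.

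The result has two limitations. First, we need the bound $N\le M$. For the pure energy cutoff, the min-max principle and (2.6) show that each level is at most $\mathcal E_j+O(E_T^{-\delta})$. We have not excluded additional low-lying states with very many particles.

Second, the exponent $\delta$ is far from optimal. Our argument makes it small when $gL$ is large, through the factors $\ell^C$, whereas power counting suggests an error of order $1/E_T$ up to logarithms. We have not tested the scheme numerically. It would be useful to repeat the duality check of [1] with (2.4), and to extend the analysis to the sphere.

## Appendix A: Momentum sums

Let $J_n(q)=\sum_{k_1+\dots+k_n=q}(\omega_1\cdots\omega_n)^{-1}$, with every $\omega_a\le X$. The Cauchy–Schwarz inequality gives $J_2\le\sum\omega^{-2}\lesssim\log(2X)$. Since $\sum\omega^{-1}\lesssim X$, it follows that $J_3\prec X$ and $J_4\prec X^2$.

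For any split of its legs, $v$ is block diagonal in the total momentum, with blocks of rank one. Thus, for $e_4\le2X$,

$$\|v\|_{0|4}\prec X,\qquad\|\omega^{-1/2}v\|_{0|4}\prec X^{1/2},\qquad\|\omega^{1/2}v\|_{1|3}\prec X^{1/2},\qquad\|v\|_{2|2}\prec1.$$

Dividing by the appropriate power of $e_4$ on each dyadic shell and summing gives (2.7).

For (2.8), let $k_1,\dots,k_{n-1}$ vary continuously over their lattice cells. Each $\omega_a$ changes by a bounded amount and by a bounded factor. The sum is therefore bounded by the integral of the continuum phase space over a shell of width $O(y)$. In $d=2+1$ the phase space at invariant mass $w\ge n$ is [1]

$$\Phi_n(w)=\frac{\pi^{2-n}4^{1-n}}{(n-2)!}\,\frac{(w-n)^{n-2}}w\lesssim w^{n-3}.$$

This proves (2.8). The coefficients in (2.5) follow from $\Phi_3\to1/(16\pi)$ and $\Phi_4\sim w/(128\pi^2)$.

## Appendix B: Proof of the Lemma

Put $K_0=K^{1/4}$ and $K_1=K^{1/2}$. Changing an operator of size $\prec1$ only on the boundary layer costs $\prec\|Q\chi\|\|\chi\|$. Outside the layer, $\theta_i=1$ whenever the added quanta have total energy at most $K$. This holds for all three regulators.

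Normal order $\sum_k\omega_kG_k^\dagger P_kG_k$. Its two vertices are joined by the line $k$ and by $n=0,1,2,3$ further lines. The term $n=3$ cancels against $c_0$. Let $X$ be the larger of the two dyadic values of $e_4$.

### B.1 Terms with $n=0,1$

For $n=0$, each vertex carries a factor $\sqrt{\omega_k}$. It is split as $1|3$ with $k$ the single leg [for $B$], or as $2|2$ [for $C$]. By (2.7) the product is $\prec X^{-1/2}$.

For $n=1$, the loop contributes $\sum\omega_k/(\omega_k\omega_{k'}e_4e_4')\prec1/X$. It multiplies a vertex $v$ with legs of energy $O(X)$, split as $1|3$ or $2|2$. The result is again $\prec X^{-1/2}$.

Thus the terms with $X>K_1$ sum to $\prec K_1^{-1/2}$. The others are $\prec1$ and are independent of the regulator outside the layer. We put them in $R_0$.

### B.2 Mass terms

The terms with $n=2$ are

$$\frac{g^2}{6L^4}\sum_q\frac1{2\omega_q}\sum_{k_1+k_2+k_3=q}\frac\theta{8\omega_1\omega_2\omega_3}\left[\Big(\frac{e_3}{(e_3+\omega_q)^2}+\frac1{e_3}\Big)a_q^\dagger a_q+\frac{a_qa_{-q}+a_q^\dagger a_{-q}^\dagger}{e_3+\omega_q}\right].\tag{B.1}$$

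Here $\theta$ stands for the cutoff in each term. For the energy cutoff, it restricts $e_3$ to lie below $E_T-H_0+O(\omega_q)$. The operator $-c_2V_2$ is (B.1) with $q$ and $\omega_q$ set to zero in the inner sum. Both are $\prec1$, as is $V_2$.

Consider $\omega_q\le K_1$, outside the layer. The part of the inner sums with $e_3\le K$ is independent of the regulator and goes into $R_0$, together with these modes of $g_2V_2$.

For $e_3>K$, we may drop $\omega_q$ from the denominators, with an error $\prec\omega_q/K$. By symmetry, the remaining sums take the form

$$\sum_{k_1+k_2+k_3=q}\frac{\theta\,\mathbb 1(e_3>K)}{\omega_1\omega_2\omega_3\,e_3}=3\sum_{k_1,k_2}\frac{\theta\,\mathbb 1(e_3>K)}{\omega_1\omega_2\,e_3^2}.$$

Setting $q=0$ shifts $\omega_3$ by at most $|q|$. The variation of $e_3^{-2}$ contributes $\prec\omega_q/K$. So do the shells of width $O(\omega_q)$ at the energy thresholds, by (2.8). For a momentum cutoff $\Lambda'$, the shell $|\omega_3-\Lambda'|\le\omega_q$ contains $O(\omega_q\Lambda')$ modes and gives the same bound. These parts therefore cancel in $R$, up to $\prec K_1/K$.

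For $\omega_q>K_1$, the terms $a_q^\dagger a_q$ are $\prec1/K_1$. The pair terms are treated next.

### B.3 Pair terms

Write

$$V^{(2)}=\frac g{4L^2}\sum_pA_p^\dagger A_p\prec1,\qquad A_p=\sum_{k+k'=p}\frac{a_{k'}a_k}{\sqrt{4\omega_k\omega_{k'}}}.$$

Call a pair *fast* if $|p|>K_0$, or if one of its members has $\omega>K_1$. A superscript $f$ restricts a sum to fast pairs. Let $k$ be the member with the larger frequency, so that $\omega_k>K_0/2$. Substitute $a_k\chi=P_k(D_k-C_k-B_k)\chi$ and commute $a_{k'}$ through $B_k$. This gives

$$A_p^f\chi=-F_p^\dagger\chi+\rho_p,\qquad F_p^\dagger=\frac12\sum_{k_3+k_4=-p}a^\dagger_{k_3}a^\dagger_{k_4}\,I^f(k_3,k_4),\tag{B.2}$$

with $I$ as in (2.3), including its factor $\theta_i$.

The vector $\rho_p$ has three parts. By Cauchy–Schwarz and $J_2\prec1$, the parts containing $D_k$ and $C_k$ contribute to $\sum_p\|\rho_p\|^2$ at most

$$\prec\sum_{\omega_k>K_0/2}\big(\|P_kD_k\chi\|^2+\|C_k\chi\|^2\big)\prec\Gamma_\chi/K_0,$$

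where $\Gamma_\chi=\mathcal D[\chi]+\|\chi\|^2$. In the part containing $B_ka_{k'}$, different $k'$ give orthogonal outputs by momentum conservation. Its kernel is then bounded by the second column of (2.7), and is $\prec K_0^{-1/2}$. Altogether $\sum_p\|\rho_p\|^2\prec\Gamma_\chi/K_0$.

The part of $I$ with $e_4\ge X$ is $\prec(\omega_3\omega_4)^{-1/2}/X$. We use this in two ranges of $p$.

For $|p|\le K_0$, it gives $\sum_p\|F_p^\dagger\|^2\prec K_0^2/K_1^2$. Only the pairs that are not fast survive, and they go into $R_0$. The corresponding part of $d_0$ is independent of the regulator outside the layer, up to terms with $e_4>K$. Those are $\prec K_0^2/K$, and the rest is a constant in $R_0$.

For $|p|>K_0$ every pair is fast. We normal order $\frac g{4L^2}\sum_pF_pF_p^\dagger$. The full contraction is exactly the corresponding part of $d_0$, and cancels it in $R$. The single contraction multiplies $a_q^\dagger a_q$ by a coefficient $\prec\sum_{q'}\omega_{q'}^{-1}(K_0+\omega_{q'})^{-2}\prec1/K_0$. The uncontracted term is $\prec1/K_0^2$.

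Finally, the terms $a_qa_{-q}$ with $\omega_q>K_1$ left over from B.2 have the form of $A_0^f$, with weights $\prec1$. By (B.2) and rule (b), their expectation value is $\prec K_0^{-1/2}\Gamma_\chi$.

The largest error we have met is $K_0^{-1/2}=K^{-1/8}$. The bound on $I$ also gives $d_0\prec1$, so every term of $R$ is $\prec1$. ∎

## Appendix C: Proof of Proposition 2

### C.1 Reduction to a path integral

The operator $H_\Lambda$ is a Schrödinger operator in finitely many variables. The Feynman–Kac formula gives

$$\operatorname{Tr}e^{-H_\Lambda}=\operatorname{Tr}e^{-H_0}\;\mathbb E\,e^{-\mathcal S(\phi)},\qquad\operatorname{Tr}e^{-H_0}\le C.$$

Here $\phi$ is the free Euclidean field with time period $1$. Its covariance $\mathcal C$ is $(1-\nabla^2)^{-1}$ on the three-torus, restricted to spatial modes with $\omega\le\Lambda$. Wick ordering with respect to $\mathcal C$ differs from normal ordering by a bounded constant. So, with this ordering,

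$$\mathcal S=\mathcal S_4+\frac{\bar g_2}2\int:\!\phi^2\!:-\,c_0+O(\log^C\!\Lambda),\qquad\mathcal S_4=\frac g{24}\int:\!\phi^4\!:,\qquad\bar g_2=O(\log\Lambda).$$

Use real Fourier modes, with coordinates $h_k$ normalised so that $a_k=\partial/\partial h_k$. Let $\mathcal K$ be the kernel of $e^{-H_\Lambda}$ relative to the free vacuum measure. The trace of $N(N-1)\cdots(N-p+1)\,e^{-H_\Lambda}$ is the integral over $z$ of

$$(\partial_h\cdot\partial_{h'})^p\,\mathcal K(z+h,z+h')\big|_{h=h'=0}.$$

Split the time interval into halves. The kernel for each half is a Mehler kernel times an expectation over a Gaussian bridge. The shift $h$ translates the bridge on $0<t<\frac12$ by

$$\frac{h_k}{\sqrt{2\omega_k}}\,\frac{\sinh[\omega_k(\frac12-t)]}{\sinh(\omega_k/2)}\tag{C.1}$$

in each mode. It also multiplies the Mehler kernel by the exponential of a quadratic form, whose coefficients decay exponentially in $\omega_k$. The shift $h'$ acts in the same way on the other half.

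The path integral therefore acquires a factor $e^{-U_+(h)-U_-(h')}$, where $U_\pm$ are field-dependent quartic polynomials without constant term. Let $\rho(\phi)$ be one plus the sum of the $\ell^2$ norms of their coefficient tensors. The $p$th derivative tensor of $e^{-U_\pm}$ at zero has norm at most $e^4p!\,\rho^p$. Since $\rho^{2p}\le(4p)!\,e^{\sqrt\rho}$,

$$\operatorname{Tr}\big[N(N-1)\cdots(N-p+1)\,e^{-H_\Lambda}\big]\lesssim(p!)^2(4p)!\;\mathbb E\,e^{\sqrt\rho-\mathcal S}.$$

Taking $p=\lfloor cM^{1/6}\rfloor$, we see that (5.1) follows from

$$\log\mathbb E\,e^{\sqrt\rho-\mathcal S}\lesssim\log^C\!\Lambda.\tag{C.2}$$

### C.2 Feynman graphs

Consider a connected graph with lines $\mathcal C$, vertices of degree at most four and no self-loops. Exclude the *bubble*, in which two vertices are joined by four lines. Any $n\ge2$ vertices then span at most $3(n-1)$ lines. For $n=2$ this is the exclusion of the bubble, and for $n\ge3$ it follows from $2n\le3(n-1)$.

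By the Nash-Williams theorem [16], this condition implies that the graph is a union of three forests. Hölder's inequality then bounds its integral by $C\|\mathcal C\|_{L^3}^{\#\rm lines}$. The Hausdorff–Young inequality gives $\|\mathcal C\|_{L^3}\lesssim(\sum_k\omega_k^{-2})^{2/3}$. So every such graph is bounded by a power of $\log\Lambda$. The same holds if some lines have cutoff $2\Lambda$.

We also meet *boundary lines*, obtained by contracting two copies of (C.1). As functions of time and spatial momentum, all our lines are non-negative. A boundary line is at most $e^{-\omega(t+t')}/2\omega$, and may therefore be bounded by an ordinary line. The bubble with at least one boundary line is $\lesssim\sum v^2/(\omega_1e_4)$, which is also bounded by a power of $\log\Lambda$.

Call a random variable *tame* if each of its moments is bounded by a power of $\log\Lambda$. By Gaussian hypercontractivity, the norm of a Hilbert-space-valued polynomial of fixed degree is tame as soon as its second moment is a finite sum of the graphs above.

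### C.3 The variational bound

We follow the strategy of [12]. The argument is shorter here, because we can afford logarithmic losses.

Let $X_\tau$, $0\le\tau\le1$, be a Brownian motion with covariance $\tau\mathcal C$, and put $X=X_1$. The Boué–Dupuis formula [17,18] states that

$$-\log\mathbb E\,e^{-F(X)}=\inf_u\mathbb E\Big[F\Big(X+\int_0^1u_\tau d\tau\Big)+\frac12\int_0^1\|u_\tau\|_{H^1}^2d\tau\Big],\tag{C.3}$$

provided $F(X)$ and $e^{-F(X)}$ are square integrable. The infimum is over adapted drifts in the modes $\omega\le\Lambda$. We take $F=\mathcal S-\sqrt\rho$. The hypotheses hold at fixed $\Lambda$, because $\mathcal S$ is a polynomial bounded below and $\sqrt\rho$ grows subquadratically.

Let $\mathcal J_\tau=\frac g6\,\mathcal C:\!X_\tau^3\!:$, which is a martingale. Write

$$u_\tau=-\mathcal J_\tau+r_\tau,\qquad Y=-\int_0^1\mathcal J_\tau d\tau,\qquad w=\int_0^1r_\tau d\tau.$$

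The martingale property, Itô's isometry and Jensen's inequality give

$$\mathbb E\Big[\frac g6\int:\!X^3\!:(Y+w)+\frac12\int_0^1\|u_\tau\|^2_{H^1}d\tau\Big]\ge-\frac12\mathbb E\,\mathcal S_4^2+\frac12\mathbb E\|w\|_{H^1}^2.$$

For $|t|\le\frac12$, the finite time period changes the propagator of each mode by $O(e^{-\omega/2})$. Hence $\frac12\mathbb E\,\mathcal S_4^2\le-c_0+O(\log^C\Lambda)$, and the linear divergence cancels against the constant in $\mathcal S$.

Put $\Phi=X+Y$, with Wick ordering acting on $X$ only. Up to powers of $\log\Lambda$, the expression minimised in (C.3) is at least the expectation of

$$\begin{aligned}&\frac12\|w\|_{H^1}^2+\frac g{24}\|w\|_{L^4}^4+\frac g{24}\int\big(:\!\Phi^4\!:-\,4:\!X^3\!:Y\big)+\frac g6\int\big(:\!\Phi^3\!:-:\!X^3\!:\big)w\\&\quad+\frac g4\int:\!\Phi^2\!:w^2+\frac g6\int\Phi w^3+\frac{\bar g_2}2\int\big(:\!\Phi^2\!:+\,2\Phi w+w^2\big)-\sqrt{\rho(\Phi+w)}.\end{aligned}\tag{C.4}$$

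Each factor of $Y$ is a quartic vertex attached by one line. The two subtractions in the first line remove the bubble. By C.2, the terms independent of $w$ therefore have expectations bounded by powers of $\log\Lambda$, and the following variables are tame:

$$\big\|:\!\Phi^3\!:-:\!X^3\!:\big\|_{H^{-1}},\qquad\|\Phi\|_{H^{-1}},\qquad\|Y\|_{L^4},\qquad\big\|(1-\nabla^2)^{-1}:\!\Phi^2\!:\big\|_{W^{1,4}}.$$

In the first norm we keep only the modes $\omega\le\Lambda$. For the last two, translation invariance and hypercontractivity reduce the $L^4$ norms to $L^2$ norms.

We now bound each remaining term of (C.4) by a tame variable plus an arbitrarily small multiple of $\|w\|_{H^1}^2+\|w\|_{L^4}^4$. For the terms linear in $w$, for $\bar g_2\int w^2$ and for $\int Yw^3$, this follows from Hölder's and Young's inequalities. After an integration by parts,

$$\Big|\int:\!\Phi^2\!:w^2\Big|\lesssim\big\|(1-\nabla^2)^{-1}:\!\Phi^2\!:\big\|_{W^{1,4}}\,\|w\|_{L^4}\|w\|_{H^1},$$

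and Young's inequality applies again.

For $\int Xw^3$ we work at fixed time, with spatial Littlewood–Paley blocks $X^{(n)}$. Then

$$\Big|\int d^2x\,X^{(n)}w^3\Big|\lesssim\|X^{(n)}\|_\infty\min\big(\|w\|_4^3,\ 2^{-n}\|w\|_4^2\|w\|_{H^1}\big)\le2^{-3n/4}\|X^{(n)}\|_\infty\,\|w\|_4^{9/4}\|w\|_{H^1}^{3/4}.$$

Young's inequality leaves the time integral of $(\sum_n2^{-3n/4}\|X^{(n)}\|_\infty)^{16}$. This is tame, because $\mathbb E|X^{(n)}|^2\lesssim2^n$ and $\|X^{(n)}\|_\infty\lesssim2^{n/8}\|X^{(n)}\|_{16}$.

Finally, expand the coefficients of $U_\pm$, evaluated at $\Phi+w$, in powers of $w$. Each term is a multilinear form in $h$ and $w$, of degree at most three in $w$. Give $w$ the $H^1$ norm. For the terms coming from $\mathcal S$, the mean square Hilbert–Schmidt norm of the form is a sum of connected graphs with at least one boundary line. The Mehler terms are affine in the field and have exponentially decaying coefficients. By C.2,

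$$\rho(\Phi+w)\le\Xi\,(1+\|w\|_{H^1})^3$$

with $\Xi$ tame. Thus $\sqrt\rho$ is also bounded by a tame variable plus a small multiple of $\|w\|_{H^1}^2$.

The expectation of (C.4) is therefore at least $-C\log^C\Lambda$ for every drift. This proves (C.2). ∎

## References

[1] J. Elias Miró and E. Hardy, *Exploring Hamiltonian Truncation in d=2+1*, arXiv:2003.08405.

[2] V. P. Yurov and Al. B. Zamolodchikov, *Truncated conformal space approach to scaling Lee–Yang model*, Int. J. Mod. Phys. A 5 (1990) 3221.

[3] S. Rychkov and L. G. Vitale, *Hamiltonian truncation study of the φ⁴ theory in two dimensions*, arXiv:1412.3460.

[4] N. Anand, E. Katz, Z. U. Khandker and M. T. Walters, *Nonperturbative dynamics of (2+1)d φ⁴-theory from Hamiltonian truncation*, arXiv:2010.09730.

[5] T. Cohen, K. Farnsworth, R. Houtz and M. A. Luty, *Hamiltonian Truncation Effective Theory*, arXiv:2110.08273.

[6] J. Elias Miró and J. Ingoldby, *Effective Hamiltonians and Counterterms for Hamiltonian Truncation*, arXiv:2212.07266.

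[7] O. Delouche, J. Elias Miró and J. Ingoldby, *Hamiltonian Truncation Crafted for UV-divergent QFTs*, arXiv:2312.09221.

[8] Z. Zheng, *The long-range Ising CFT: perturbative and nonperturbative approaches*, arXiv:2610.25940.

[9] Y.-C. He, *Field Smearing Is All You Need: From φ⁴ to the 3D Ising CFT via Hamiltonian Truncation on the Sphere*, arXiv:2612.37773.

[10] J. Glimm, *Boson fields with the :Φ⁴: interaction in three dimensions*, Commun. Math. Phys. 10 (1968) 1.

[11] J. Glimm and A. Jaffe, *Positivity of the φ⁴₃ Hamiltonian*, Fortschr. Phys. 21 (1973) 327.

[12] N. Barashkov and M. Gubinelli, *A variational method for Φ⁴₃*, Duke Math. J. 169 (2020) 3339.

[13] N. Barashkov and T. S. Gunaratnam, *The Markov property for φ⁴₃ on the cylinder*, arXiv:2506.21466.

[14] J.-P. Daudey, J.-L. Heully and J.-P. Malrieu, *Size-consistent self-consistent truncated or selected configuration interaction*, J. Chem. Phys. 99 (1993) 1240.

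[15] M. B. Hastings, *Perturbation Theory and the Sum of Squares*, arXiv:2205.12325.

[16] C. St. J. A. Nash-Williams, *Decomposition of finite graphs into forests*, J. London Math. Soc. 39 (1964) 12.

[17] M. Boué and P. Dupuis, *A variational representation for certain functionals of Brownian motion*, Ann. Probab. 26 (1998) 1641.

[18] A. S. Üstünel, *Variational calculation of Laplace transforms via entropy on Wiener space and applications*, J. Funct. Anal. 267 (2014) 3058.
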